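\documentclass[11pt,a4paper,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FSV}{f_{\operatorname{SV}}}
\newcommand{\FEV}{f_{\operatorname{EV}}}
\newcommand{\eins}{\mathbf{1}_n}
\DeclareMathOperator{\Perm}{Perm}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Singular Values and Eigenvalues via Cauchy's Formula]{The Relation between Singular Value and Eigenvalue Statistics via Cauchy's Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kieburg and K\"osters proved that the joint densities of the singular values and of the eigenvalues of a bi-unitarily invariant complex random matrix determine each other, and they gave integral formulas for both directions. We give a short proof of this theorem for all integrable densities, signed ones included. Cauchy's integral formula on the unitary group, which we derive by a shift of the contour, turns moments of the singular values into moments of the eigenvalues. Both integral formulas then follow from one Mellin inversion lemma. The proof needs neither spherical functions and the Gelfand--Na\u{\i}mark integral nor representation theory.
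\end{abstract}

\maketitle

\begin{small}
\tableofcontents
\end{small}

\section{Introduction}\label{sec:intro}

The singular values of a complex $n\times n$ matrix say little about its eigenvalues. The only constraints are Weyl's inequalities~\cite{Weyl} and the modulus of the determinant, as Horn~\cite{Horn} showed. Much more is true for a random matrix $g$ which is \emph{bi-unitarily invariant}, meaning that $k_1gk_2$ is distributed like $g$ for all unitary $k_1,k_2$. For $n\to\infty$ the two level densities are then linked by the Haagerup--Larsen theorem~\cite{HL} and the single ring theorem~\cite{GKZ}. For finite $n$, \textsc{Kieburg} and \textsc{K\"osters}~\cite[Theorem~3.1]{KK} found an explicit bijection
\begin{equation}
\mathcal R:\ \FSV\longmapsto\FEV
\end{equation}
from the joint density of the squared singular values $a_1,\ldots,a_n$ to that of the eigenvalues $z_1,\ldots,z_n$. This \emph{SEV-transform} has been applied to matrix products~\cite{KK2} and to correlations between the two spectra~\cite{AK}.

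The proof in Ref.~\cite{KK} runs through harmonic analysis on the cone of positive definite matrices. The eigenvalue density is expressed by a Harish transform. A Cholesky decomposition identifies the Mellin transform of the latter with a spherical transform. This becomes explicit through the Gelfand--Na\u{\i}mark formula for the spherical functions of $\GL(n,\mathbb C)$, which is quoted from Refs.~\cite{GN,Helgason} and supplies the determinants in the final result. The classical derivation of that formula requires in turn the joint law of the eigenvalues of nested principal submatrices, see Refs.~\cite{Neretin,Olshanski}. We know of no earlier proof of the theorem that avoids the Gelfand--Na\u{\i}mark formula.

In the present work we replace this chain by one identity. If $P$ is a symmetric polynomial and $g$ is bounded, then
\begin{equation}\label{eq:intro}
\mathbb E\,P(\tau a_1,\ldots,\tau a_n)=\mathbb E\,\frac{P(z_1,\ldots,z_n)}{\prod_{j=1}^n(1-\tau\bar z_j)^n}
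\end{equation}
for small $\tau>0$. This is the matrix Cauchy formula for the polynomial $x\mapsto P(gx)$, evaluated at the point $\tau g^*$. It shows at once why the law of the eigenvalues determines that of the singular values. Expanding the denominator yields the explicit relation, with all constants.

We take for granted only the Jacobians of the singular value and Schur decompositions, which define the map $\mathcal R$, and standard theorems of analysis (Stokes, Fubini, Fourier inversion, Lebesgue differentiation). No result of Ref.~\cite{KK} is used.

Several ingredients are old, although we prove them here. The matrix Cauchy formula is due to Bochner~\cite{Bochner}, see also Hua~\cite{Hua}. The closest precedents of Eq.~\eqref{eq:intro} known to us are the works of Fyodorov and Khoruzhenko~\cite{FK} and of Forrester and Rains~\cite{FR}, who convert averages over eigenvalues into averages over singular values by the orthogonality of characters; see Remark~\ref{rem:related}. The integration over the phases of the eigenvalues is familiar from Kostlan's work~\cite{Kostlan}. The regularizing functions, and the idea of combining them with Lebesgue's differentiation theorem, come from Ref.~\cite{KK}. Our contribution is the derivation of the full theorem from Eq.~\eqref{eq:intro}.

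Section~\ref{sec:prelim} fixes the notation and contains the three lemmas we need. The theorem is stated and proved in Section~\ref{sec:main}, and Section~\ref{sec:concl} contains some closing comments.

\section{Preliminaries}\label{sec:prelim}

After introducing the densities in Subsection~\ref{subsec:spaces}, we treat Mellin inversion in Subsection~\ref{subsec:mellin} and Cauchy's formula in Subsection~\ref{subsec:cauchy}. The latter leads to the relation between the moments in Subsection~\ref{subsec:moments}.

\subsection{Matrix Spaces \& Densities}\label{subsec:spaces}

We keep the notation of Ref.~\cite{KK}. Let $G=\GL(n,\mathbb C)$, $A=(0,\infty)^n$, $Z=(\mathbb C\setminus\{0\})^n$, and let $T$ be the group of complex upper unitriangular matrices. These spaces carry their Lebesgue measures, while $K={\rm U}(n)$ carries the normalized Haar measure $d^*k$. Vectors are also read as diagonal matrices. Expressions such as $|z|^2$, $\sqrt a$, $a'/a$ or $w+1$ are meant entrywise, whereas $x^w:=\prod_j x_j^{w_j}$ for two vectors $x$ and $w$. We put
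\begin{equation}
\Delta_n(x):=\prod_{b<c}(x_c-x_b),\qquad \delta:=(0,1,\ldots,n-1),\qquad C_n:=\prod_{j=0}^{n-1}j!,
\end{equation}
and $A':=\{a\in A\,|\,\Delta_n(a)\neq0\}$. For a permutation $\sigma\in\mathbb S_n$ let $x_\sigma:=(x_{\sigma(1)},\ldots,x_{\sigma(n)})$, $\chi_+(\sigma):=1$ and $\chi_-(\sigma):=\operatorname{sign}\sigma$. Then
\begin{equation}
D_\pm(x,w):=\sum_{\sigma\in\mathbb S_n}\chi_\pm(\sigma)\,x_\sigma^w
\end{equation}
are the permanent ($+$) and the determinant ($-$) of the matrix $[x_b^{w_c}]_{b,c=1,\ldots,n}$. In particular $D_-(x,\delta)=\Delta_n(x)$.

A \emph{density} is an integrable function, of arbitrary sign. Let $L^{1,K}(G)$ be the space of densities with $f_G(k_1gk_2)=f_G(g)$ for all $k_1,k_2\in K$. The classical Jacobians, see e.g.\ Ref.~\cite[Chapters~3 and~15]{Forrester}, give the symmetric joint densities of the squared singular values and of the eigenvalues induced by $f_G\in L^{1,K}(G)$ as
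\begin{align}
\FSV(a)=\mathcal If_G(a)&:=\frac{\pi^{n^2}}{n!\,C_n^2}\,\Delta_n(a)^2f_G(\sqrt a),\label{eq:I}\\
\FEV(z)=\mathcal Tf_G(z)&:=\frac{\pi^{n(n-1)/2}}{n!\,C_n}\,|\Delta_n(z)|^2\Big(\prod_{j=1}^n|z_j|^{2(n-j)}\Big)\int_Tf_G(zt)\,dt.\label{eq:T}
\end{align}
The operator $\mathcal I$, called $\mathcal I_A\mathcal I_\Omega$ in Ref.~\cite{KK}, is an isometry onto the space $L^{1,{\rm SV}}(A)$ of all symmetric densities on $A$. We set $L^{1,{\rm EV}}(Z):=\mathcal TL^{1,K}(G)$. Throughout, $f_G$, $\FSV$ and $\FEV$ are related by Eqs.~\eqref{eq:I} and~\eqref{eq:T}.

The invariance gives $f_G(zt)=f_G(|z|t)$. Hence
\begin{equation}\label{eq:h}
\FEV(z)=|\Delta_n(z)|^2\,h(|z|^2)
\end{equation}
with a symmetric function $h$ on $A$ that depends linearly on $\FSV$. We always use this version of $\FEV$, so that $h(a)=\FEV(\sqrt a)/|\Delta_n(\sqrt a)|^2$ for almost all $a$. The average of $|\Delta_n(z)|^2$ over the phases of $z_1,\ldots,z_n$ is $D_+(|z|^2,\delta)$, because distinct monomials are orthogonal on the torus. Polar coordinates therefore give
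\begin{equation}\label{eq:norm}
\pi^n\int_A|h(a)|\,D_+(a,\delta)\,da=\|\FEV\|_1\leq\|f_G\|_1=\|\FSV\|_1.
\end{equation}

\subsection{Mellin Inversion}\label{subsec:mellin}

For $l\in\mathbb N$ and $s\in\mathbb R^n$, the regularizing function of Ref.~\cite{KK} is
\begin{equation}\label{eq:zeta}
\zeta_l(s):=\prod_{j=1}^n\frac{\pi^{2l}\cos s_j}{\prod_{k=1}^l\big(\pi^2-4s_j^2/(2k-1)^2\big)}.
\end{equation}
It is the Fourier transform of the continuous, even probability density $\phi$ which is proportional to $\prod_j\cos^{2l-1}(\pi v_j/2)$ on $[-1,1]^n$ and zero elsewhere. Indeed, the integrals $J_p(\xi):=\int_{-1}^1\cos^p(\pi v/2)e^{\imath\xi v}dv$ satisfy
\[
J_1(\xi)=\frac{4\pi\cos\xi}{\pi^2-4\xi^2},\qquad J_p(\xi)=\frac{p(p-1)\pi^2}{p^2\pi^2-4\xi^2}\,J_{p-2}(\xi)\quad(p\geq3),
\]
by two integrations by parts.

\begin{lemma}[Inversion for Symmetric and Antisymmetric Functions]\label{lem:inv}\

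\noindent Let $u$ be locally integrable on $A'$ and either symmetric $(+)$ or antisymmetric $(-)$. Write $w=\delta+\imath s$ and suppose that
\begin{equation}\label{eq:growth}
\int_A|u(a)D_\pm(a,w)|\,da\leq{\rm const}\prod_{j=1}^n(1+|s_j|)^{l-1}\qquad\text{for all }s\in\mathbb R^n.
\end{equation}
Put $U(w):=\int_Au(a)D_\pm(a,w)\,da$. Then, for almost all $a\in A$,
\begin{equation}\label{eq:inv}
u(a)=\frac1{(n!)^2}\lim_{\epsilon\to0}\int_{\mathbb R^n}\zeta_l(\epsilon s)\,D_\pm(a,-w-1)\,U(w)\,\frac{ds}{(2\pi)^n}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $a\in A'$ and take $\epsilon>0$ so small that $ae^{\epsilon v}\in A'$ for all $v\in[-1,1]^n$. Since $|\zeta_l(s)|\leq{\rm const}\prod_j(1+|s_j|)^{-2l}$, the bound~\eqref{eq:growth} allows us to insert the definition of $U$ and to integrate over $s$ first. Fourier inversion gives
\begin{multline}\label{eq:inv-a}
\int_{\mathbb R^n}\zeta_l(\epsilon s)\,a^{-w-1}U(w)\,\frac{ds}{(2\pi)^n}\\
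=\int_Au(a')\sum_{\sigma\in\mathbb S_n}\chi_\pm(\sigma)\Big(\frac{a'_\sigma}{a}\Big)^{\delta}\phi\Big(\frac1\epsilon\ln\frac{a'_\sigma}{a}\Big)\frac{da'}{\epsilon^n\det a}.
\end{multline}
Each term of the sum is supported in a compact subset of $A'$ and can be integrated separately. By the symmetry of $u$ all terms contribute equally. With $a'=ae^{\epsilon v}$ the right-hand side thus becomes
\[
n!\int_{[-1,1]^n}u(ae^{\epsilon v})\,e^{\epsilon(\delta+1)\cdot v}\,\phi(v)\,dv.
\]
By Lebesgue's differentiation theorem for the function $x\mapsto u(e^x)$, this tends to $n!\,u(a)$ for almost all $a$. Now replace $a$ by $a_\sigma$, multiply by $\chi_\pm(\sigma)$ and sum over $\sigma$.
\end{proof}

\subsection{Cauchy Integral}\label{subsec:cauchy}

For $n=1$ the next lemma is Cauchy's formula on the unit circle. The usual shift of the contour proves it for every $n$.

\begin{lemma}[Cauchy's Formula on $K$, Bochner~\cite{Bochner}]\label{lem:cauchy}\

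\noindent Let $Q$ be a holomorphic polynomial on $\mathbb C^{n\times n}$, and let $y\in\mathbb C^{n\times n}$ have operator norm less than $1$. Then
\begin{equation}\label{eq:cauchy}
Q(y)=\int_K\frac{Q(k)}{\det(\eins-yk^*)^n}\,d^*k.
\end{equation}
\end{lemma}

\begin{proof}
The form $\omega:=(\det x)^{-n}\bigwedge_{b,c}dx_{bc}$ on $G$ is invariant under left multiplication. Its restriction to $K$ is not zero, because a real basis of the anti-Hermitian matrices is a complex basis of $\mathbb C^{n\times n}$. Integration of $\omega$ over $K$ is therefore a non-zero multiple of $d^*k$.

The form $Q(x+y)\,\omega$ is holomorphic of top degree, hence closed. The translates $K-\theta y$, $0\leq\theta\leq1$, stay inside $G$. By Stokes' theorem the integrals of this form over $K-y$ and over $K$ agree, that is,
\[
\int_KQ(k)\,\frac{(\det k)^n}{\det(k-y)^n}\,d^*k=\int_KQ(y+k)\,d^*k.
\]
The left-hand side is the integral in Eq.~\eqref{eq:cauchy}. The right-hand side equals $Q(y)$, since the invariance of $d^*k$ under $k\mapsto e^{\imath\varphi}k$ removes all terms of positive degree in $k$.
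\end{proof}

\begin{corollary}[Singular Value Averages as Eigenvalue Averages]\label{cor:averages}\

\noindent Suppose that $\FSV$ vanishes outside $(0,R]^n$, and let $0<\tau<R^{-1/2}$. Then every symmetric polynomial $P$ in $n$ variables satisfies
\begin{equation}\label{eq:averages}
\int_A\FSV(a)\,P(\tau a)\,da=\int_Z\FEV(z)\,\frac{P(z)}{\prod_{j=1}^n(1-\tau\bar z_j)^n}\,dz.
\end{equation}
\end{corollary}

\begin{proof}
For a matrix $x$, let $P(x)$ be the value of $P$ at the eigenvalues of $x$. It is a polynomial in the coefficients of the characteristic polynomial, and so in the entries of $x$. If $\|g\|^2\leq R$, Lemma~\ref{lem:cauchy} with $Q(x)=P(gx)$ and $y=\tau g^*$ gives
\begin{equation}\label{eq:pointwise}
P(\tau gg^*)=\int_K\frac{P(gk)}{\det(\eins-\tau(gk)^*)^n}\,d^*k,
\end{equation}
where we used $\det(\eins-\tau g^*k^*)=\det(\eins-\tau k^*g^*)$. The integrand is bounded and depends only on the eigenvalues of $gk$. Integrate against $f_G(g)\,dg$ and absorb $k$ into $g$.
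\end{proof}

\subsection{Moments}\label{subsec:moments}

We expand the kernel in Eq.~\eqref{eq:averages} by means of the identity
\begin{equation}\label{eq:series}
\frac{\Delta_n(x)}{\prod_{j=1}^n(1-x_j)^n}=\det\Big[\frac{x_b^{c-1}}{(1-x_b)^c}\Big]_{b,c=1,\ldots,n}=\sum_{\mu\in\mathbb N_0^n}\frac{\Delta_n(\mu)}{C_n}\,x^\mu,
\end{equation}
valid for $|x_1|,\ldots,|x_n|<1$. The first equality holds because $\Delta_n(x/(1-x))=\Delta_n(x)\prod_j(1-x_j)^{1-n}$. For the second, expand the entry $(b,c)$ as $\sum_{\mu_b\geq0}\binom{\mu_b}{c-1}x_b^{\mu_b}$ and note that $\det\big[\binom{\mu_b}{c-1}\big]=\Delta_n(\mu)/C_n$ by column operations.

\begin{lemma}[Relation between the Moments]\label{lem:moments}\

\noindent Let $w\in\delta+\imath\mathbb R^n$. Then
\begin{equation}\label{eq:bound}
C_n\,|D_-(a,w)|\leq|\Delta_n(w)\,\Delta_n(a)|\qquad\text{for all }a\in A',
\end{equation}
and for every $\FSV\in L^{1,{\rm SV}}(A)$, with $h$ as in Eq.~\eqref{eq:h},
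\begin{equation}\label{eq:key}
C_n\int_A\frac{\FSV(a)}{\Delta_n(a)}\,D_-(a,w)\,da=\pi^n\Delta_n(w)\int_Ah(a)\,D_+(a,w)\,da.
\end{equation}
\end{lemma}

\begin{proof}
Assume first that $\FSV$ vanishes outside a compact subset of $A'$, and choose $R$ such that this set lies in $[1/R,R]^n$. Then $h$ vanishes outside this cube, too, since the moduli of the eigenvalues of a matrix lie between its extreme singular values. In particular $h$ is integrable by Eq.~\eqref{eq:norm}.

\emph{Integer exponents.} Let $m\in\mathbb N_0^n$ and $|m|:=\sum_jm_j$. We insert the symmetric polynomial $P=D_-(\,\cdot\,,m)/\Delta_n$ and Eq.~\eqref{eq:h} into Eq.~\eqref{eq:averages}, and we multiply by $\tau^{n(n-1)/2}$. This gives
\[
\tau^{|m|}\int_A\frac{\FSV(a)}{\Delta_n(a)}\,D_-(a,m)\,da=\int_Zh(|z|^2)\,D_-(z,m)\,\frac{\Delta_n(\tau\bar z)}{\prod_{j}(1-\tau\bar z_j)^n}\,dz.
\]
The last fraction is antisymmetric, so $D_-(z,m)$ may be replaced by $n!\,z^m$. The series~\eqref{eq:series} for this fraction converges uniformly on the support, and only the term $\mu=m$ survives the integration over the phases. Hence the right-hand side equals $\tau^{|m|}\,n!\,\pi^nC_n^{-1}\Delta_n(m)\int_Ah(a)a^mda$.

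\emph{Complex exponents.} The differential operator $L:=\prod_{b<c}(a_c\partial_{a_c}-a_b\partial_{a_b})$ satisfies $La^w=\Delta_n(w)a^w$ for all $w\in\mathbb C^n$. We have therefore shown that
\begin{equation}\label{eq:weak}
C_n\,n!\int_A\frac{\FSV(a)}{\Delta_n(a)}\,\psi(a)\,da=\pi^n\,n!\int_Ah(a)\,L\psi(a)\,da
\end{equation}
for all monomials $\psi$, and hence for all polynomials. On the left we used that $\FSV/\Delta_n$ is integrable and antisymmetric. The Taylor polynomials of $a^w$ at the point $(R,\ldots,R)$ converge uniformly on $[1/R,R]^n$, together with all their derivatives. So Eq.~\eqref{eq:weak} holds for $\psi(a)=a^w$, and by symmetry this is Eq.~\eqref{eq:key}.

\emph{General densities.} For $w\in\delta+\imath\mathbb R^n$ we have $|D_+(a,w)|\leq D_+(a,\delta)$. By Eq.~\eqref{eq:norm}, the right-hand side of Eq.~\eqref{eq:key} is thus at most $|\Delta_n(w)|\,\|\FSV\|_1$ in modulus, for every $\FSV\in L^{1,{\rm SV}}(A)$. Apply Eq.~\eqref{eq:key} to symmetric probability densities whose supports shrink to the permutations of a point $a\in A'$. Since $D_-(\,\cdot\,,w)/\Delta_n$ is symmetric and continuous on $A'$, we obtain the bound~\eqref{eq:bound}. Consequently both sides of Eq.~\eqref{eq:key} are bounded linear functionals on $L^{1,{\rm SV}}(A)$. They agree on the dense subspace of densities with compact support in $A'$, and so they agree everywhere.
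\end{proof}

\begin{remark}[Related Identities]\label{rem:related}\

Equation~\eqref{eq:series} is a special case of Cauchy's identity for the Schur polynomials $s_\lambda$. For integer exponents, Eq.~\eqref{eq:key} is an integrated form of the relation
\[
\int_K|s_\lambda(gk)|^2\,d^*k=\frac{s_\lambda(gg^*)}{s_\lambda(\eins)},
\]
see Ref.~\cite[p.~445]{Macdonald}, which underlies Refs.~\cite{FK,FR}. Equation~\eqref{eq:weak} is a weak form of a derivative principle; compare Kieburg and Zhang~\cite{KZ}, who derive such principles with spherical transforms. None of these facts enters our proof.
\end{remark}

\section{Main Result}\label{sec:main}

Each side of Eq.~\eqref{eq:key} is a transform that Lemma~\ref{lem:inv} inverts. The two inversions are the two formulas of the theorem, which we state as in Ref.~\cite{KK}. Let $\varrho'_j:=(2j+n-1)/2$ for $j=1,\ldots,n$.

\begin{theorem}[{SEV-Transform, Kieburg and K\"osters~\cite[Theorem~3.1]{KK}}]\label{thm:main}\

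\noindent The map $\mathcal R:=\mathcal T\mathcal I^{-1}:L^{1,{\rm SV}}(A)\to L^{1,{\rm EV}}(Z)$ is a bijection. If $\FSV\in L^{1,{\rm SV}}(A)$ and $\FEV=\mathcal R\FSV$, then
\begin{multline}\label{eq:R}
\FEV(z)=\frac{\prod_{j=0}^{n-1}j!}{(n!)^2\pi^n}\,|\Delta_n(z)|^2\lim_{\epsilon\to0}\int_{\mathbb R^n}\zeta_1(\epsilon s)\Perm\big[|z_b|^{-2(c+\imath s_c)}\big]\\
\times\Big(\int_A\FSV(a)\,\frac{\det[a_b^{c+\imath s_c}]}{\Delta_n(\varrho'+\imath s)\Delta_n(a)}\prod_{j=1}^n\frac{da_j}{a_j}\Big)\prod_{j=1}^n\frac{ds_j}{2\pi}
\end{multline}
for almost all $z\in Z$, and
\begin{multline}\label{eq:Rinv}
\FSV(a)=\frac{\pi^n\,\Delta_n(a)}{(n!)^2\prod_{j=0}^{n-1}j!}\lim_{\epsilon\to0}\int_{\mathbb R^n}\zeta_n(\epsilon s)\,\Delta_n(\varrho'+\imath s)\det\big[a_b^{-c-\imath s_c}\big]\\
\times\Big(\int_A\Perm\big[(a'_b)^{c+\imath s_c}\big]\frac{\FEV(\sqrt{a'})}{|\Delta_n(\sqrt{a'})|^2}\prod_{j=1}^n\frac{da'_j}{a'_j}\Big)\prod_{j=1}^n\frac{ds_j}{2\pi}
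\end{multline}
for almost all $a\in A$. All matrices are indexed by $b,c=1,\ldots,n$, and $\zeta_l$ is given by Eq.~\eqref{eq:zeta}.
\end{theorem}

Note that $\FSV$ is only required to be symmetric and integrable. There is no condition on its sign, support, smoothness or moments.

\begin{proof}
Let $w=\delta+\imath s$. Then $w_c+1=c+\imath s_c$, and $\Delta_n(w)=\Delta_n(\varrho'+\imath s)\neq0$.

Apply Lemma~\ref{lem:inv} to the symmetric function $u=h$ with $l=1$. Its hypothesis~\eqref{eq:growth} holds by Eq.~\eqref{eq:norm}. By Eq.~\eqref{eq:key},
\[
U(w)=\frac{C_n}{\pi^n}\int_A\FSV(a)\,\frac{D_-(a,w)}{\Delta_n(w)\Delta_n(a)}\,da.
\]
Evaluating Eq.~\eqref{eq:inv} at $|z|^2$ and multiplying by $|\Delta_n(z)|^2$, we obtain Eq.~\eqref{eq:R}.

Next, apply Lemma~\ref{lem:inv} to the antisymmetric function $u=\FSV/\Delta_n$ with $l=n$. Its hypothesis holds by Eq.~\eqref{eq:bound}, because $\Delta_n(w)$ has degree $n-1$ in each $s_j$. This time Eq.~\eqref{eq:key} reads
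\[
U(w)=\frac{\pi^n}{C_n}\,\Delta_n(w)\int_Ah(a')\,D_+(a',w)\,da'.
\]
Multiplying Eq.~\eqref{eq:inv} by $\Delta_n(a)$, we obtain Eq.~\eqref{eq:Rinv}.

Finally, $\mathcal R$ is surjective by the definition of $L^{1,{\rm EV}}(Z)$ and injective by Eq.~\eqref{eq:Rinv}.
\end{proof}

\section{Conclusions and Outlook}\label{sec:concl}

We have derived the SEV-transform and its inverse from Cauchy's formula at the point $\tau g^*$. Apart from the Jacobians that define the two densities, the shift of the contour in Lemma~\ref{lem:cauchy} is the only matrix integration in the proof. The Vandermonde determinant $\Delta_n(\varrho'+\imath s)$, which Ref.~\cite{KK} takes from the Gelfand--Na\u{\i}mark formula, arises as a coefficient of the binomial series~\eqref{eq:series}. The estimate~\eqref{eq:bound}, which is obtained there from the integral representation of the spherical functions, reflects the fact that passing to the eigenvalues cannot increase the $L^1$-norm.

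Equation~\eqref{eq:pointwise} holds for each fixed matrix. Hence Eq.~\eqref{eq:intro} is valid for every bounded random matrix whose law is invariant under right multiplication by $K$, whether or not it has a density. On the other hand, the argument uses that $K$ has half the real dimension of the space of all complex matrices, so that it can serve as a contour. The orthogonal and the symplectic group lack this property, and our method does not address the real and quaternion cases raised in Ref.~\cite{KK}.

\end{document}
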